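\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{set}[thm]{Setting}
\numberwithin{equation}{section}
\newcommand{\Cc}{\mathbb C}
\newcommand{\Pp}{\mathbb P}
\newcommand{\Qq}{\mathbb Q}
\newcommand{\Zz}{\mathbb Z}
\newcommand{\Oo}{\mathcal O}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\di}{\operatorname{div}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\coreg}{\operatorname{coreg}}
\newcommand{\cbir}{c_{\mathrm{bir}}}

\begin{document}
\title{On the values of the birational complexity of Calabi-Yau pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $n\geq3$, we determine the birational complexities of $n$-dimensional Calabi-Yau pairs of index one in two settings. In coregularity zero they are $0,2,3,\dots,n$, which answers a question of Mauri and Moraga. On varieties of Fano type they are $0,2,3,\dots,2n-1$.
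\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A Calabi-Yau pair is a projective lc pair $(X,B)$ with $K_X+B\sim_{\Qq}0$. It has index one if $K_X+B\sim0$. Its complexity is
\[c(X,B)=\dim X+\rk\Cl(X)-|B|,\]
where $|B|$ is the sum of the coefficients of $B$. Brown, McKernan, Svaldi, and Zong proved that this number is nonnegative, and that $X$ is toric when it is less than one \cite{BMSZ}. Mauri and Moraga defined the birational complexity $\cbir(X,B)$ as the least complexity of a Calabi-Yau pair crepant birational to $(X,B)$. In index one, it vanishes exactly when $(X,B)$ has a toric model \cite[Theorem 1.6]{MM}.

Consider pairs of index one and coregularity zero. Such surfaces have toric models \cite{GHK}, whereas threefolds need not \cite{Kal}. In dimension $n$, Mauri and Moraga proved that $\cbir\leq n$, and attained this bound with pairs of index at most two \cite{MM}. The value $1$ never occurs, by work of Enwright, Li, and Y\'a\~nez \cite{ELY}. Moraga showed that the values for threefolds are $0,2,3$ \cite{Mor3}. The problem of finding the values in higher dimension is raised in \cite[Section 1]{MM} and is \cite[Question 6.4]{Mor3}; see also the survey \cite[Section 7]{MorS}. We solve it in all dimensions.

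\begin{thm}\label{thm1}
Let $n\geq3$. The birational complexities of $n$-dimensional Calabi-Yau pairs of index one and coregularity zero are exactly $0,2,3,\dots,n$.
\end{thm}

For $X$ of Fano type and any coregularity, \cite[Theorem 1.4]{MM} gives
\begin{equation}\label{eq:MM}
\cbir(X,B)\leq n+\coreg(X,B)\qquad\text{and}\qquad\cbir(X,B)<2n.
\end{equation}
The examples in \cite{MM} that approach $2n$ have fractional coefficients. In index one we again obtain the full list.

\begin{thm}\label{thm2}
Let $n\geq3$. The birational complexities of $n$-dimensional Calabi-Yau pairs $(X,B)$ of index one with $X$ of Fano type are exactly $0,2,3,\dots,2n-1$. Each value is attained by a log smooth pair with $-K_X$ nef and big.
\end{thm}

On rationally connected varieties, we can prescribe the coregularity as well.

\begin{thm}\label{thm3}
Let $n\geq3$ and $1\leq r\leq n-1$. A rationally connected $n$-dimensional Calabi-Yau pair of index one and coregularity $r$ has birational complexity at least $r+1$. Every integer from $r+1$ to $n+r$ is the birational complexity of such a pair.
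\end{thm}

We claim no upper bound in Theorem \ref{thm3}, and we do not claim that its examples are all of Fano type.

The alteration complexity is the least birational complexity of the log pullback of $(X,B)$ to a finite Galois cover. The maximal examples in \cite{MM} have alteration complexity zero. Moraga proved that pairs of index one and coregularity zero on birationally superrigid Fano varieties have $\cbir=n$, and expected such varieties to give pairs of maximal alteration complexity \cite[Section 1]{MorC}. We confirm this.

\begin{thm}\label{thm4}
For every $n\geq3$, there is an $n$-dimensional Calabi-Yau pair of index one, coregularity zero, and alteration complexity $n$.
\end{thm}

\subsection*{Outline of the proofs}
The difficulty is to bound the complexity from below on all crepant models at once. We work with the difference $\delta$ between the rank of the class group and the number of boundary components of coefficient one. Invertible functions give a first lower bound for $\delta$ (Section 2).

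In Section 3 we raise the dimension without changing the coregularity or the least value of $\delta$. The new pair is a conic bundle over the old one, twisted along a very positive divisor. A valuative estimate shows that it has no other relevant Mori fibration (Proposition \ref{prop:rigid}). This is a crepant analogue of Sarkisov's rigidity theorem \cite{Sar}. Iterating it gives Theorems \ref{thm1} and \ref{thm3}.

For the large values in Theorem \ref{thm2}, we take a smooth boundary $D$ and restrict divisors from an arbitrary model to $D$. The use of the divisor classes of $D$ to control crepant maps goes back to Araujo, Corti, and Massarenti \cite{ACM}. Double covers of Segre cones give the values $n+1,\dots,2n-2$. For $2n-1$, we take $D$ to be a Wehler variety and follow its normal bundle through the Sarkisov program (Section 4).

\subsection*{Notation and conventions}
The ground field is $\Cc$. We use the terminology of \cite{Kol} and the minimal model program of \cite{BCHM}. A normal projective variety $X$ is called rationally connected if a resolution is. Then $\Cl(X)$ is finitely generated, and $\rho(X)$ denotes its rank.

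The coregularity of a Calabi-Yau pair is the dimension of a minimal lc center of a dlt modification, or $\dim X$ if the pair is klt. It is preserved by crepant birational maps, by crepant finite covers, and by adjunction to the normalization of a component of $B^{=1}$; see \cite[Section 4.4]{Kol} and \cite{FMM}.

From now on, all Calabi-Yau pairs satisfy $2(K_X+B)\sim0$. Thus there is a rational bicanonical form $\theta$ with $\di(\theta)=-2B$. A prime divisor $E$ over $X$ has valuation $v_E$ and log discrepancy
\[A(E)=A_\theta(E)=1+\tfrac12\operatorname{ord}_E\theta .\]
We set $A(\lambda v_E)=\lambda A(E)$ for $\lambda>0$. By the Hurwitz formula, $A_\theta(v)$ is unchanged if we pull $\theta$ back to a finite field extension and extend $v$. A \emph{model} of $(X,B)$ is a normal projective variety $Y$ with function field $\Cc(X)$ such that $A(E)\leq1$ for every prime divisor $E\subset Y$. It carries the boundary $B_Y=\sum(1-A(E))E$. These $(Y,B_Y)$ are the Calabi-Yau pairs crepant birational to $(X,B)$.

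If $q:Y\to W$ is a Mori fibration of a $\Qq$-factorial klt pair, then $W$ is $\Qq$-factorial, $\rho(Y)=\rho(W)+1$, and the vertical prime divisors of $Y$ correspond bijectively to the prime divisors of $W$. A \emph{test curve} is a general complete intersection curve $C$ in a general fiber of $q$. It avoids any given closed subset of codimension two. We write $\mu_E=E\cdot C\geq0$ for a prime divisor $E\subset Y$, and $\mu_E=0$ if $E$ is exceptional over $Y$.

\section{Complexity and invertible functions}

\begin{defn}
For a rationally connected Calabi-Yau pair, put
\[\delta(X,B)=\rho(X)-|B^{=1}|.\]
We call $(X,B)$ \emph{optimal} if $\delta(Y,B_Y)\geq\delta(X,B)$ for every model $Y$.
\end{defn}

In index one, $c(X,B)=\dim X+\delta(X,B)$. Let $U=X\setminus B^{=1}$ and $M=\Oo(U)^\times/\Cc^\times$. The localization sequence for class groups gives
\begin{equation}\label{eq:delta}
\delta(X,B)=\rk\Cl(U)-\rk M.
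\end{equation}

The following reduction is standard; compare \cite[Section 2]{MM}.

\begin{lem}\label{lem:mmp}
The number $\delta$ is unchanged by dlt modifications and does not increase under birational contractions. If $(X,B)$ is not klt, then it has a $\Qq$-factorial model $Y$ with $\delta(Y,B_Y)\leq\delta(X,B)$ such that the following hold.
\begin{enumerate}
\item $(Y,B_Y^{<1})$ is klt and has a Mori fibration $q:Y\to W$. In particular, $B_Y^{=1}$ is $q$-ample.
\item $v_E(B_Y^{=1})\geq1$ for every divisor $E$ over $Y$ with $A(E)=0$.
\end{enumerate}
\end{lem}
\begin{proof}
Contracting $j$ prime divisors lowers $\rho$ by $j$, and lowers $|B^{=1}|$ by the number of lc places among them. This proves the first assertion. Next, take a $\Qq$-factorial dlt modification and run a $(K+B^{<1})$-MMP with scaling. It ends with a Mori fibration, since $B^{=1}\neq0$. Property (2) holds on the dlt modification, which is smooth at the generic points of its lc centers. It persists because $v_E(B^{=1})$ is the log discrepancy of $E$ for the boundary $B^{<1}$.
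\end{proof}

We need the rationally connected case of an inequality of Zhu.

\begin{thm}[{\cite[final remark of Section 4]{Zhu}}]\label{thm:zhu}
Let $(X,B)$ be a rationally connected dlt Calabi-Yau pair. Then $\rk M\leq\dim X-\coreg(X,B)$. Equality holds if and only if the quasi-Albanese morphism $U\to\operatorname{Hom}(M,\mathbb G_m)$ is proper.
\end{thm}

\begin{cor}\label{cor:lower}
Let $(X,B)$ be a rationally connected Calabi-Yau pair of dimension $n$ and coregularity $r$. Then $\delta(X,B)\geq-n$. If $r\geq1$, then $\delta(X,B)\geq r+1-n$.
\end{cor}
\begin{proof}
We may assume that the pair is $\Qq$-factorial and dlt. By \eqref{eq:delta} and Theorem \ref{thm:zhu}, only the case $r\geq1$ and $\rk M=n-r$ remains. Then $U$ is proper over a variety of smaller dimension, so it contains a complete curve. The components of $B^{=1}$ have degree zero on this curve, so they do not span $\Cl(X)_{\Qq}$. Thus $\rk\Cl(U)\geq1$.
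\end{proof}

\begin{lem}\label{lem:dlog}
Let $F'/F$ be an extension of function fields of transcendence degree one. Let $\theta$ be a bicanonical form of $F$, and let $z\in F'$ be transcendental over $F$. If a divisorial valuation $v$ of $F'$ has nontrivial restriction $w$ to $F$, then
\[A_{\theta\cdot(dz/z)^2}(v)\geq A_\theta(w).\]
\end{lem}
\begin{proof}
The valuation $w$ is divisorial. Choose a uniformizer $t_1$ and units $t_2,\dots,t_l$ whose residues form a transcendence basis of its residue field. Write $\theta=f\cdot(d\log t_1\wedge\dots\wedge d\log t_l)^2$. Then $A_\theta(w)=\frac12w(f)$. The claim follows because $d\log t_1\wedge\dots\wedge d\log t_l\wedge d\log z$ has at most a simple pole along any divisor.
\end{proof}

\section{Twisted conic bundles}

\begin{set}\label{set:twist}
Let $(Z,B_Z)$ be a Calabi-Yau pair with bicanonical form $\theta$, where $Z$ is smooth, rationally connected, and of positive dimension. Choose a very ample divisor $L$ with $L+7K_Z$ ample, a general $G\in|2L|$, and a function $g$ with $\di(g)=G-2L$. By Bertini's theorem, $(Z,B_Z+G)$ is lc, and $G$ shares no component with $B_Z$ or $L$. Put
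\[\theta'=\theta\cdot\frac{(dy)^2}{y^2-g}.\]
We define $\pi:V\to Z$, with $B_V=-\frac12\di(\theta')$, in one of two ways.
\begin{enumerate}
\item[(I)] $V$ is the $\Pp^1$-bundle obtained by adding a section $E_\infty$ to the total space of $\Oo_Z(L)$, and $y$ is the fiber coordinate. Then
\[B_V=\pi^*B_Z+E_\infty+\tfrac12(y^2=g),\]
and the last divisor is disjoint from $E_\infty$.
\item[(II)] Assume that $\dim Z\geq2$ and that $B_Z$ has a coefficient $\frac12$. Write $\theta=\eta^2/a$, where $\eta$ is a rational top form. Then $a\in\Cc(Z)$ is not a square. Let $V$ be the normalization of the bundle in (I) in the quadratic extension $x^2=a(y^2-g)$. Here $\theta'=(\eta\wedge dy/x)^2$, so $K_V+B_V\sim0$. The divisor $B_V$ is the reduced preimage of the coefficient one part of the boundary in (I). The preimage of the section at infinity is irreducible, and we again call it $E_\infty$.
\end{enumerate}
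\end{set}

In both cases the generic fiber of $\pi$ has genus zero, so $V$ is rationally connected \cite{GHS}. Every horizontal divisor has $A\geq0$, with equality only for $E_\infty$. Put
\[u=y+\sqrt{y^2-g},\qquad u'=y-\sqrt{y^2-g},\]
where the square root is $x/\sqrt a$ in case (II). Then $uu'=g$ and
\[\Cc(V)\subset\overline{\Cc(Z)}(u),\qquad\theta'=\theta\cdot(du/u)^2=\theta\cdot(du'/u')^2 .\]
For a vertical divisor $E$ over $V$, let $w_E$ be the restriction of $v_E$ to $\Cc(Z)$. Lemma \ref{lem:dlog} gives
\begin{equation}\label{eq:eps}
\epsilon_E:=A(E)-A(w_E)\geq0.
\end{equation}
So $(V,B_V)$ is a Calabi-Yau pair. Its coregularity is that of $(Z,B_Z)$, by adjunction to $E_\infty$ in case (I), and by passing to the cover in case (II).

\begin{lem}\label{lem:estimate}
Let $\Phi\in\Cc(V)$. Assume that its only pole on the generic fiber is $E_\infty$, of order $d\geq1$. Then there is $h\in\Cc(Z)^\times$ such that the following hold for every vertical divisor $E$ over $V$.
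\begin{enumerate}
\item $v_E(\Phi)\leq\frac12v_E(h)+2d\epsilon_E$.
\item If $\epsilon_E=0$ and $w_E=v_P$ for a component $P$ of $G$, then $v_E(\Phi)\leq\frac12v_E(h)-\frac d2$.
\end{enumerate}
\end{lem}
\begin{proof}
Over $\overline{\Cc(Z)}$, we can write
\[\Phi=bu^d+\dots+b'u'^d=bu^{-d}\prod_{i=1}^{2d}(u-\alpha_i).\]
In case (I), $b=b'\in\Cc(Z)^\times$. In case (II), $b$ and $b'$ are nonzero conjugate elements of $\Cc(Z)(\sqrt a)$. Hence $h:=bb'g^d=b^2\prod\alpha_i$ lies in $\Cc(Z)^\times$, and
\begin{equation}\label{eq:square}
\Phi^2=h\prod_{i=1}^{2d}\frac{(u-\alpha_i)^2}{u\alpha_i}.
\end{equation}
Extend $v_E$ to a valuation $v$ of $\overline{\Cc(Z)}(u)$, and let $\alpha\in\overline{\Cc(Z)}^\times$. We apply Lemma \ref{lem:dlog}, over a finite extension of $\Cc(Z)$, to $z=u-\alpha$ and to $z=1-\alpha/u$. Modulo forms from the base, $du/u$ equals $\frac{u-\alpha}{u}\,dz/z$ in the first case and $\frac{u-\alpha}{\alpha}\,dz/z$ in the second. Therefore
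\begin{equation}\label{eq:root}
v(u-\alpha)\leq v(u)+\epsilon_E,\qquad v(u-\alpha)\leq v(\alpha)+\epsilon_E.
\end{equation}
Together with \eqref{eq:square}, this proves (1).

For (2), we may assume by symmetry that $v(u)\leq v(u')$. Then $v(y)\geq v(u)$. On the other hand, \eqref{eq:root} applied to
\[2y=u^{-1}(u-\sqrt{-g})(u+\sqrt{-g})\]
gives $v(y)\leq v(u)$. So $v(u)=v_E(y)$ is an integer. Since $2v(u)\leq v(g)=1$, we get $v(u)\leq0$. Using \eqref{eq:root} again,
\[v(\Phi)\leq v(b)+dv(u)\leq v(b).\]
It remains to see that $v(b)=v(b')$, for then $v(h)=2v(b)+d$. This is clear in case (I). In case (II), Bertini's theorem shows that the preimage of $G$ in the double cover of $Z$ defined by $\sqrt a$ is irreducible. So $v_P$ has a unique extension to $\Cc(Z)(\sqrt a)$.
\end{proof}

\begin{prop}\label{prop:rigid}
Let $Y$ be a $\Qq$-factorial model of $(V,B_V)$, with $q:Y\to W$ satisfying (1) and (2) of Lemma \ref{lem:mmp}. Then $\Cc(W)=\Cc(Z)$ inside $\Cc(V)$.
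\end{prop}
\begin{proof}
Let $C$ be a test curve, and let $C_Z$ be its pushforward to $Z$. For a divisor $T$ on $Z$ we have $T\cdot C_Z=\sum\mu_Ew_E(T)$. Here and below, sums run over the $\pi$-vertical prime divisors of $Y$.

\textit{Step 1. We sort these divisors.}
By \eqref{eq:eps}, each of them satisfies $A(w_E)\leq1$ and $\epsilon_E\leq1$. Since $(Z,B_Z+G)$ is lc, also $w_E(G)\leq1$. Suppose that $w_E(B_Z)=0$. Then $A(w_E)$ is a log discrepancy of the smooth variety $Z$. This forces $w_E=v_P$ for a prime divisor $P\subset Z$, and $\epsilon_E=0$. Let $s$ be the sum of the $\mu_E$ for which this happens with $P\subset G$. Let $t$ be the sum of the $\mu_E$ with $w_E(B_Z)>0$. As $2B_Z$ is Cartier, we obtain
\begin{equation}\label{eq:count}
t\leq2B_Z\cdot C_Z,\qquad G\cdot C_Z\leq s+t,\qquad B_Y^{=1}\cdot C\leq\mu_{E_\infty}+t .
\end{equation}

\textit{Step 2. We estimate the degree of an ample divisor.}
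Choose an ample divisor $L_W$ on $W$ and $m>0$ such that $H=m(B_Y^{=1}+q^*L_W)$ is twice a very ample divisor. Pull $H$ back to a resolution of $Y$ that maps to $Z$. Since the generic fiber has genus zero and $E_\infty$ has degree at most two on it, this pullback is linearly equivalent to $dE_\infty+T$ with $T$ vertical. Lemma \ref{lem:mmp}(2) gives $d\geq m$.

The system $|dE_\infty+T|$ is free. So it has a section $\Phi$ with a pole of order exactly $d$ along $E_\infty$. The coefficient of $E$ in $T$ is at least $-v_E(\Phi)$. Take $h$ as in Lemma \ref{lem:estimate}. Since $\di(h)\cdot C=0$, that lemma and \eqref{eq:count} give
\begin{align*}
H\cdot C&\geq d\mu_{E_\infty}+\sum\mu_E\bigl(\tfrac12v_E(h)-v_E(\Phi)\bigr)\\
&\geq d\bigl(\mu_{E_\infty}+\tfrac12s-2t\bigr)\\
&\geq d\bigl(B_Y^{=1}\cdot C+\tfrac12G\cdot C_Z-\tfrac72t\bigr)\\
&\geq d\bigl(B_Y^{=1}\cdot C+(L+7K_Z)\cdot C_Z\bigr).
\end{align*}
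But $H\cdot C=mB_Y^{=1}\cdot C\leq dB_Y^{=1}\cdot C$, and $L+7K_Z$ is ample. Hence $C_Z=0$. So $Y\dashrightarrow Z$ contracts the general fiber of $q$, and $\Cc(Z)\subset\Cc(W)$. Equality holds because $\dim W\leq\dim Z$ and $\Cc(Z)$ is algebraically closed in $\Cc(V)$.
\end{proof}

\begin{prop}\label{prop:twist}
In Setting \ref{set:twist}, assume that $(Z,B_Z)$ is optimal. Then the least value of $\delta$ on the models of $(V,B_V)$ is $\delta(Z,B_Z)$. In case (I), the pair $(V,B_V)$ is optimal.
\end{prop}
\begin{proof}
For the lower bound, it suffices to consider $q:Y\to W$ as in Lemma \ref{lem:mmp}. By Proposition \ref{prop:rigid}, $\Cc(W)=\Cc(Z)$. Let $P\subset W$ be a prime divisor, and let $E\subset Y$ be the prime divisor over it. Then
\[0\leq A(P)\leq A(w_E)\leq A(E)\leq1.\]
So $W$ is a model of $(Z,B_Z)$, and $A(E)=0$ implies $A(P)=0$. The only horizontal lc place is $E_\infty$, so $|B_Y^{=1}|\leq|B_W^{=1}|+1$. Therefore
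\[\delta(Y,B_Y)\geq\delta(W,B_W)\geq\delta(Z,B_Z).\]

In case (I), $V$ itself attains this bound. In case (II), take a $\Qq$-factorial dlt modification of $V$ and run a $K$-MMP over $Z$. We get a Mori fibration $Y\to W$ with $W\to Z$ birational, and $E_\infty$ is a divisor on $Y$. Let $P$ and $E$ be as above. If $A(E)\neq0$, then $E$ is a divisor on $V$ outside $B_V$. Since $\pi$ is equidimensional, $P$ is then a divisor on $Z$ outside $B_Z^{=1}$. It follows that $W\to Z$ extracts only lc places, and that $A(E)=0$ if and only if $A(P)=0$. Thus $\delta(Y,B_Y)=\delta(W,B_W)=\delta(Z,B_Z)$.
\end{proof}

\begin{cor}\label{cor:tower}
Let $n\geq3$. Let $(Z,B_Z)$ be an optimal Calabi-Yau pair with $Z$ smooth and $1\leq\dim Z\leq n-1$. If $\dim Z=n-1$, assume that $B_Z$ has a coefficient $\frac12$. Then there is a rationally connected $n$-dimensional Calabi-Yau pair $(X,B)$ of index one with
\[\coreg(X,B)=\coreg(Z,B_Z),\qquad\cbir(X,B)=n+\delta(Z,B_Z).\]
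\end{cor}
\begin{proof}
Apply construction (I) until the dimension is $n-1$, then apply construction (II). Use Proposition \ref{prop:twist} at each step.
\end{proof}

\section{Pairs with smooth boundary}

\subsection{Restriction to the boundary}

\begin{set}\label{set:smooth}
Let $X$ be a smooth rationally connected variety of dimension $n\geq3$, and let $D\in|-K_X|$ be smooth and irreducible. Assume that every prime divisor on $D$ has positive Iitaka dimension.
\end{set}

The only lc place of $(X,D)$ is $D$. So a model $Y$ is plt exactly when $D$ appears on it as a divisor $D_Y$, and this holds whenever $Y$ is klt. Then $c(Y,D_Y)=n+\rho(Y)-1$.

\begin{lem}\label{lem:restrict}
Let $Y$ be a plt model.
\begin{enumerate}
\item $Y$ is smooth at the codimension one points of $D_Y$, and $D\dashrightarrow D_Y$ is an isomorphism in codimension one. No generically finite morphism from $D_Y$ contracts a divisor.
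\item Restriction defines a homomorphism $\phi_Y:\Cl(Y)\to\Pic(D)$, which is unchanged by flips, flops, and inverse flips.
\item If $Y$ is $\Qq$-factorial, then there is a terminal $\Qq$-factorial model $Y'$ with a Mori fibration such that $\rho(Y)\geq\rk\phi_{Y'}$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) The divisor $D_Y$ is normal. At a codimension one point of $D_Y$, the variety $Y$ has a transversal cyclic quotient singularity of some order $j$, and the different has coefficient $1-1/j$. Since $K_Y+D_Y$ is Cartier, $j=1$. The residue of the volume form therefore has trivial divisor on both $D$ and $D_Y$. As $D$ is smooth, $D\dashrightarrow D_Y$ is a birational contraction. A divisor contracted by a birational contraction has Iitaka dimension zero, so there is none. The last assertion follows in the same way, using the Stein factorization.

(2) The target of a small contraction of $Y$ is again a plt model. By (1), the contraction is an isomorphism at the codimension one points of $D_Y$.

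(3) The variety $Y$ is canonical, because exceptional divisors have $A\geq1$. Let $\widetilde Y\to Y$ be a $\Qq$-factorial terminalization. Its exceptional divisors $E$ satisfy $v_E(D_Y)=0$. So $E\cap D_{\widetilde Y}$ maps to a subset of codimension at least two in $D_Y$, and (1) gives $\phi_{\widetilde Y}(E)=0$. Thus $\rk\phi_{\widetilde Y}=\rk\phi_Y\leq\rho(Y)$. Now run a $K$-MMP on $\widetilde Y$. The rank of $\phi$ does not increase, by (2) and because restriction commutes with pullback.
\end{proof}

\subsection{Double covers of Segre cones}

Fix $1\leq e\leq n-2$ and integers $1\leq n_0\leq\dots\leq n_e$ with sum $n-1$. Let $Z=\prod_{i=0}^e\Pp^{n_i}$, with hyperplane classes $H_i$. Put
\[H=\sum H_i,\qquad\Lambda=\sum(n_i+1)H_i.\]
Adjoin a variable $s$ of degree $H$ to the homogeneous coordinates of $Z$. Let $P$ be the toric $\Pp^{n_0+1}$-bundle over $\prod_{i\geq1}\Pp^{n_i}$ whose fiber coordinates are $s$ and the coordinates of $\Pp^{n_0}$. The system $|H|$ is free on $P$ and defines a small contraction onto the Segre cone over $Z$. The class
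\[\Lambda=(n_0+1)H+\sum_{i\geq1}(n_i-n_0)H_i\]
is also free, and $-K_P=H+\Lambda$.

Let $X\to P$ be the double cover $t^2=R$, where $R\in H^0(P,2\Lambda)$ is very general, and let $D=(s=0)\subset X$. Then $X$ and $D$ are smooth, and $-K_X\sim D\sim H$ is nef and big. For $n=3$, this is a small resolution of the double quadric cone studied by Grinenko \cite{Gri}.

The divisor $D$ is a very general double cover of $Z$ branched in $|-2K_Z|$. So $\Pic(D)=\bigoplus\Zz H_i$, by the Lefschetz theorem for $n\geq4$ and the Noether-Lefschetz theorem for $n=3$. The restriction $\Pic(X)\to\Pic(D)$ is injective, by the Lefschetz theorem for class groups \cite{RS} applied to the anticanonical model of $X$. We identify the two groups. For any class $N$,
\[H^0(D,N)=H^0(Z,N)\oplus t\,H^0(Z,N-\Lambda).\]
Hence effective classes on $D$ have nonnegative coefficients, so we are in Setting \ref{set:smooth}. Moreover, every prime divisor $\Gamma\subset D$ is the restriction of an effective divisor $\Gamma^X$ on $X$.

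\begin{prop}\label{prop:cone}
The pair $(X,D)$ has birational complexity $n+e$.
\end{prop}
\begin{proof}
We have $\rho(X)=e+1$. By Lemma \ref{lem:mmp}, it suffices to show that $\rho(Y)\geq e+1$ for every $\Qq$-factorial plt model with a Mori fibration $q:Y\to W$. Let $C$ be a test curve and $C_X$ its transform on $X$. Put $\gamma_i=H_i\cdot C_X\geq0$. Let $\mathcal E$ be the set of prime divisors of $Y$ that are exceptional over $X$. For a divisor $T$ on $X$ with pushforward $T_Y$, we have
\begin{equation}\label{eq:transform}
T\cdot C_X=T_Y\cdot C+\sum_{E\in\mathcal E}\mu_Ev_E(T).
\end{equation}

\textit{Step 1. Every semiample divisor $N$ on $Y$ satisfies $N\cdot C\geq\phi_Y(N)\cdot C_X$.}

We may assume that $|N|$ is free. Let $T\subset X$ be the transform of a general member. By Lemma \ref{lem:restrict}(1),
\[T|_D\sim\phi_Y(N)+\sum m_\Gamma\Gamma,\]
where the sum is the fixed part of the restricted system. Let $E\in\mathcal E$. Since $A(E)=1$ and $X$ and $D$ are smooth, the center of $E$ is a prime divisor $\Gamma$ of $D$. We claim that $v_E(T)\leq m_\Gamma$. This is clear if $m_\Gamma=0$. Otherwise $(X,D+T/m_\Gamma)$ is lc at the generic point of $\Gamma$ by inversion of adjunction, and the claim follows from $A(E)=1$.

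By \eqref{eq:transform} applied to $\Gamma^X$, the sum of the $\mu_E$ with center $\Gamma$ is at most $\Gamma^X\cdot C_X$. Therefore
\[N\cdot C\geq\Bigl(T-\sum m_\Gamma\Gamma^X\Bigr)\cdot C_X=\phi_Y(N)\cdot C_X.\]

\textit{Step 2. We identify $W$.}

Let $L_W$ be very ample on $W$. Write $\phi_Y(q^*L_W)=\sum_{i\in I}a_iH_i$ with all $a_i>0$, and put $Z_I=\prod_{i\in I}\Pp^{n_i}$. Since $D_Y\to W$ is surjective, comparing Iitaka dimensions gives $\dim W=\dim Z_I$. By Step 1, $\gamma_i=0$ for $i\in I$. If $\gamma_j=0$ for some $j\notin I$, then $Y\dashrightarrow Z_I\times\Pp^{n_j}$ factors through $W$, which is impossible by dimension. Thus $\gamma_j>0$ for $j\notin I$.

Since $\sum\gamma_i=D\cdot C_X\geq D_Y\cdot C>0$, the set $I$ is a proper subset of $\{0,\dots,e\}$. So the fibers of $q$ have dimension at least two, and the $q$-ample divisor $D_Y$ has connected fibers over $W$. Comparing section rings now gives $W\cong Z_I$. In particular, $\rho(Y)=|I|+1$.

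\textit{Step 3. We show that $|I|\geq e$.}

Write $\phi_Y(D_Y)=\sum b_iH_i$ with $b_i\in\Zz$. For $l\gg0$, the divisor $D_Y+lq^*L_W$ is ample, so its restriction to $D$ is big. Hence $b_i\geq1$ for $i\notin I$. Step 1 and \eqref{eq:transform} give
\[D_Y\cdot C\geq\sum b_i\gamma_i\geq\sum\gamma_i=D_Y\cdot C+\sum_{E\in\mathcal E}\mu_Ev_E(D).\]
So $\mu_E=0$ for every $E\in\mathcal E$.

Let $T\subset X$ be a prime divisor that is either contracted on $Y$ or vertical over $W$. Then $T\cdot C_X=0$ by \eqref{eq:transform}. Since $T\neq D$, its class has nonnegative coefficients, so it lies in $\langle H_i\mid i\in I\rangle$. Pushing divisors forward to $X$ therefore defines a surjection
\[\Cl(Y)\to\Pic(X)/\langle H_i\mid i\in I\rangle\]
that kills all $q$-vertical divisors. As $\rho(Y/W)=1$, the target has rank at most one. Thus $|I|\geq e$.
\end{proof}

\subsection{Double covers branched along Wehler varieties}

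Let $D\subset(\Pp^1)^n$ be a very general hypersurface of degree $(2,\dots,2)$, with $n\geq3$. Let $X$ be the double cover branched along $D$, and identify $D$ with the ramification divisor. Then $X$ is a smooth Fano variety with $-K_X\sim D\sim H_1+\dots+H_n$. By the Lefschetz and Noether-Lefschetz theorems, $\Pic(X)=\Pic(D)=\bigoplus\Zz H_i$.

We recall some facts about $D$ from \cite{CO}. The projection $p_i:D\to(\Pp^1)^{n-1}$ forgetting the $i$-th factor has degree two. Its involution $\iota_i$ is an isomorphism in codimension one, and
\[\iota_i^*H_i=-H_i+2\sum_{j\neq i}H_j,\qquad\iota_i^*H_j=H_j\quad(j\neq i).\]
Let $\sum a_iH_i$ be effective. Intersecting with the general fibers of the projections to $(\Pp^1)^{n-2}$ gives $a_i+a_j\geq0$ for $i\neq j$, so $\sum a_i\geq0$. If $a_i<0$, then $\iota_i^*$ lowers this sum by $(2n-4)|a_i|$. So a product of the $\iota_i$ takes the class to one with nonnegative coefficients. We are therefore in Setting \ref{set:smooth}.

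\begin{prop}\label{prop:wehler}
The pair $(X,D)$ has birational complexity $2n-1$.
\end{prop}
\begin{proof}
Let $q:Y\to W$ be a Mori fibration on a terminal $\Qq$-factorial model. Call it \emph{standard} if there are an isomorphism $W\cong(\Pp^1)^{n-1}$, an element $\sigma\in\langle\iota_1,\dots,\iota_n\rangle$, an index $i$, and an odd integer $a$ such that
\begin{equation}\label{eq:standard}
q|_D\circ\sigma=p_i,\qquad\sigma^*\phi_Y(D_Y)=aH_i+(2-a)\sum_{j\neq i}H_j.
\end{equation}
The projections of $X$ are standard, with $a=1$. A standard fibration has $\rk\phi_Y=n$, because $a\neq0$. Since $\rho(X)=n$, Lemmas \ref{lem:mmp} and \ref{lem:restrict}(3) reduce us to showing that every $q$ is standard.

By the theorem of Corti and Kaloghiros \cite{CK}, any two such fibrations are joined by a chain of Sarkisov links in which all total spaces are terminal $\Qq$-factorial models. A link from $Y\to W$ to $Y'\to W'$ consists of a sequence $\widehat Y\dashrightarrow\widehat Y'$ of flips, flops, and inverse flips over a base $T$. On the left, either $T=W$ and $\widehat Y\to Y$ is an extremal divisorial contraction, or $\widehat Y=Y$ and $W\to T$ is a contraction of relative Picard number one. The same alternative holds on the right.

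Assume that $Y\to W$ is standard. After changing the identification of the boundary with $D$ and renumbering, we may take $\sigma=1$ and $i=1$. Put $N=\phi_Y(D_Y)$ and $N'=\phi_{Y'}(D_{Y'})$. We show that $Y'\to W'$ is standard.

\textit{Case 1. $T=W$ and $T\neq W'$.}
By dimension, $W'\to W$ is birational. It has an exceptional divisor, as $W$ is smooth. The generically finite morphism $D_{Y'}\to W$ then contracts a divisor, contrary to Lemma \ref{lem:restrict}(1).

\textit{Case 2. $T=W=W'$.}
Let $E$ and $E'$ be the divisors contracted by $\widehat Y\to Y$ and $\widehat Y'\to Y'$. They are vertical, since the generic fibers are curves. If they coincide, then $Y\cong Y'$ over $W$. Otherwise $E$ is the unique prime divisor of $Y'$ over some prime divisor $P\subset W$, and so $E'$ is the prime divisor of $Y$ over $P$.

The center $\Gamma$ of $E$ on $Y$ dominates $P$, so it has codimension two. It lies in $D_Y$, because $Y$ is terminal and $A(E)=1$. At its generic point $Y$ is smooth, so $\widehat Y\to Y$ is the ordinary blowup there. The same holds for the center $\Gamma'$ of $E'$ on $Y'$. Lemma \ref{lem:restrict} gives
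\[N-\Gamma=\phi_{\widehat Y}(D_{\widehat Y})=N'-\Gamma'.\]
Both $\Gamma$ and $\Gamma'$ lie over $P$, so $\Gamma'$ is $\Gamma$ or $\iota_1^*\Gamma$. Hence $N'-N$ is an even multiple of $H_1-\sum_{j\geq2}H_j$, and \eqref{eq:standard} is preserved.

\textit{Case 3. $T\neq W$.}
Then $W\to T$ forgets one factor, say the one with class $H_2$. Let $S$ be the generic fiber of $Y\to T$, and let $D_S$ be its boundary. Since $Y$ is terminal, $S$ is a smooth surface over $\Cc(T)$. It has Picard number two and a conic bundle over $\Pp^1$, with fiber class $F$. The curve $D_S$ has genus one, and $H_1$ and $H_2$ have degree two on it. Thus
\[K_S^2=\deg N|_{D_S}=2a+2(2-a)=4.\]
By Iskovskikh's theorem \cite{Isk}, a relatively minimal rational conic bundle with $K^2=4$ is a minimal surface. The small map $Y\dashrightarrow\widehat Y'$ does not change $S$. If $T=W'$, then $S$ would map birationally onto a smooth surface of Picard number one, which is impossible. So $\widehat Y'=Y'$ and $N'=N$.

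The map to $W'$ now defines a conic bundle on $S$, with geometric fiber class $F'$. Solving $F'^2=0$ and $K_S\cdot F'=-2$ in the span of $K_S$ and $F$ gives $F'=F$ or $F'=-K_S-F$. In the first case, $D\dashrightarrow W'$ is birationally equivalent to $p_1$, and $N'$ has the required form. In the second case, put $J=\sum_{j\geq3}H_j$ and
\[L_l=lH_1+(1-l)H_2+l(l-1)J\qquad(l\in\Zz).\]
A direct computation shows that
\[\iota_1^*L_l=L_{-l},\qquad\iota_2^*L_l=L_{2-l},\qquad N=L_a+L_0+(2-a^2)J.\]
Since $F|_{D_S}=L_0|_{D_S}$, we have $F'|_{D_S}=L_a|_{D_S}$. As $a$ is odd, some $\sigma\in\langle\iota_1,\iota_2\rangle$ satisfies $\sigma^*L_l=L_{l+1-a}$ for all $l$. Then $\sigma^*L_a=H_1$. A class of degree two on $D_S$ moves in a unique pencil. So the composite of $\sigma$ with $D\dashrightarrow W'$ is birationally equivalent to $p_2$. Moreover,
\[\sigma^*N'=L_1+L_{1-a}+(2-a^2)J=aH_2+(2-a)(H_1+J).\]

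In either case, it remains to show that the resulting birational map $W'\dashrightarrow(\Pp^1)^{n-1}$ is an isomorphism. By Lemma \ref{lem:restrict}(1), the prime divisors on each side are exactly the images of the prime divisors of $D$. So the map is an isomorphism in codimension one. It takes an ample divisor to a big divisor, and big divisors on $(\Pp^1)^{n-1}$ are ample. Hence it is an isomorphism.
\end{proof}

\section{Proof of the main theorems}

Let $\Sigma_k$ denote the toric boundary of $\Pp^k$, with $\Sigma_0=0$.

\begin{proof}[Proof of Theorem \ref{thm1}]
A pair of coregularity zero has a model of Fano type \cite{KX}, \cite[Theorem 1.7]{MM}. So in index one, its birational complexity is an integer between $0$ and $n$, by \eqref{eq:MM}. A pair of index one and complexity one is of cluster type \cite{ELY}, and in particular has a toric model. This excludes the value $1$. The value $0$ is attained by $(\Pp^n,\Sigma_n)$.

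For $1\leq k\leq n-2$, the pair $(\Pp^k,\Sigma_k)$ has $\delta=-k$ and is optimal by Corollary \ref{cor:lower}. The pair $(\Pp^1,\frac12[0]+\frac12[1]+[\infty])$ has $\delta=0$ and is its own only model. All of these pairs have coregularity zero. Corollary \ref{cor:tower} now gives the values $2,\dots,n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
The lower bound is Corollary \ref{cor:lower}. It is attained by
\begin{equation}\label{eq:product}
(\Pp^{r+1},D)\times(\Pp^{n-r-1},\Sigma_{n-r-1}),
\end{equation}
where $D$ is a smooth hypersurface of degree $r+2$.

Let $R\subset\Pp^r$ be a smooth hypersurface of degree $2r+2$, and let $0\leq k\leq n-r-1$. The pair $(\Pp^r,\frac12R)\times(\Pp^k,\Sigma_k)$ has coregularity $r$ and $\delta=1-k$. It is optimal by Corollary \ref{cor:lower}. Corollary \ref{cor:tower} gives the values $r+2,\dots,n+1$.

Finally, let $1\leq e\leq r$. Let $Z$ be a product of $e$ positive-dimensional projective spaces with $\dim Z=r$, and let $R\in|-2K_Z|$ be smooth. Every exceptional divisor over $(Z,\frac12R)$ has $A\geq\frac32$. So every model is a birational contraction of $Z$. No divisor is contracted, because every prime divisor on $Z$ moves. Thus $(Z,\frac12R)$ is optimal, with coregularity $r$ and $\delta=e$. Corollary \ref{cor:tower} gives the value $n+e$.
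\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
No other value occurs, by \eqref{eq:MM} and \cite{ELY}. The pair $(\Pp^n,\Sigma_n)$ gives $0$, and the pairs \eqref{eq:product} give $2,\dots,n$. Proposition \ref{prop:cone} gives $n+1,\dots,2n-2$, and Proposition \ref{prop:wehler} gives $2n-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm4}]
Let $X\to\Pp^n$ be the double cover
\[t^2=(x_1\cdots x_n)^2+x_1^{2n}+\dots+x_{n-1}^{2n}+x_0f,\]
where $f$ is a general form of degree $2n-1$. Let $D=(x_0=0)$. The branch divisor $R$ of $D\to\Pp^{n-1}$ is singular only at $(0:\dots:0:1)$, where it has multiplicity $2n-2$. Let $p\in D$ be the point above it. Then $X$ is smooth, $\Pic(X)=\Zz D$, $-K_X\sim D$, and $D$ is normal with $\mult_pD=2$.

Blow up the singular point of $R$. The exceptional divisor has coefficient one in the log pullback of $(\Pp^{n-1},\frac12R)$, and adjunction to it gives $(\Pp^{n-2},\Sigma_{n-2})$. By inversion of adjunction, applied here and then to $D$, the pair $(X,D)$ is lc. It has index one, coregularity zero, and complexity $n$.

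\textit{Step 1. Every prime divisor $G\neq D$ of $X$ appears on every model.}

We use the classical multiplicity bounds for double spaces; compare \cite{Puk}. Let $G\sim dD$. The cycle $G\cdot D$ has degree $2d$, so $\mult_pG\leq d$. We claim that also $\mult_\Gamma G\leq d$ for every prime divisor $\Gamma\subset D$. This is clear if $p\in\Gamma$ or $\deg\Gamma\geq2$. Otherwise $\Gamma$ and its conjugate $\Gamma'$ form a hyperplane section of $D$ avoiding $p$. Let $m$ and $m'$ be their coefficients in $G|_D$, so that $m+m'\leq2d$. A general line $\ell\subset\Gamma'$ has $\Gamma\cdot\ell=n$ and $\Gamma'\cdot\ell=1-n$ on $D$. Hence
\[d\geq nm-(n-1)m'\geq nm-(n-1)(2d-m),\]
and $m\leq d$, which proves the claim.

An exceptional divisor $E$ over $X$ with $A(E)\leq1$ is centered at $p$ or at a prime divisor of $D$. At the generic point of this center, $\frac1dG$ has multiplicity at most one, so $(X,\frac1dG)$ is canonical there. Hence $v_E(G)\leq dv_E(D)$. If $G$ did not appear on a model, the function with divisor $G-dD$ would have no zeros on that model. It would then be constant, which is absurd.

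It follows that on every model $Y$, the invertible functions on $Y\setminus B_Y$ are constant. So $\cbir(X,D)=n$ by \eqref{eq:delta}.

\textit{Step 2. $X\setminus D$ is simply connected.}

Let $S\subset X$ be the preimage of a general plane. It is simply connected, and $D\cap S$ is a smooth ample curve of square $2$. By Nori's theorem \cite{Nor}, $\pi_1(S\setminus D)$ is abelian. It is trivial because the class of the curve is primitive. By the Lefschetz theorem, it surjects onto $\pi_1(X\setminus D)$.

\textit{Step 3. No nontrivial Galois cover has a model.}

Let $F/\Cc(X)$ be a finite Galois extension, and suppose that the pullback $\omega$ of the volume form has a model $Y$. Take a smooth equivariant projective variety dominating $Y$ birationally, on which $\di(\omega)=N-\Delta$ has snc support. Here $N$ and $\Delta$ are the divisors of zeros and poles. Then $K+\Delta\sim N$, and $N$ is exceptional over $Y$. So $N$ lies in the diminished base locus of $K+\Delta$, and an equivariant $(K+\Delta)$-MMP with scaling contracts it after finitely many steps. We obtain an equivariant model $Y'$.

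The quotient of $Y'$ is a model of $(X,D)$. By Step 1, every prime divisor $G$ of $X\setminus D$ is the image of a divisor $G'\subset Y'$. The ramification index along $G'$ is $A(G')/A(G)\leq1$. By purity, the extension is \'etale over $X\setminus D$, so it is trivial by Step 2. The alteration complexity therefore equals $\cbir(X,D)=n$.
\end{proof}

\end{document}
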